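# Support varieties for finite tensor categories: periodic objects and the Chevalley property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the tensor product property for support varieties can be tested on indecomposable periodic objects in every finite tensor category with finitely generated cohomology, braided or not. When it holds, it passes to all exact module categories. We then verify the test for every braided finite tensor category with finitely generated cohomology and the Chevalley property, over an algebraically closed field of arbitrary characteristic.

## 1. Introduction

Let $\mathscr C$ be a finite tensor category with finitely generated cohomology; Etingof and Ostrik [EO1] conjectured that this is always the case. Every object of $\mathscr C$, and of an exact module category $\mathscr M$, then has a support variety, which measures its failure to be projective [BPW1, BPW2]. The *module product property* is the equality
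$$V_{\mathscr M}(X*M)=V_{\mathscr C}(X)\cap V_{\mathscr M}(M)$$
for all $X\in\mathscr C$ and $M\in\mathscr M$. For $\mathscr M=\mathscr C$ it is the *tensor product property*.

The tensor product property is known for finite group schemes [FP], for finite supergroup schemes in characteristic zero [DK], for unipotent ones in odd characteristic [BIKP], and for several families of Hopf algebras [NP, FN]. It can fail in the absence of a braiding [BW, BPW3].

Bergh, Plavnik and Witherspoon [BPW2, Theorems 3.5 and 3.6] proved that, for braided $\mathscr C$, it is enough to check the property on indecomposable periodic objects. Their criterion has since been applied to the higher Verlinde category $\mathrm{Ver}_8^+$ [AAMM]. Their proof starts from the inclusion $V_{\mathscr M}(X*M)\subseteq V_{\mathscr M}(M)$, which the braiding supplies and which is false in general.

Our first result (Theorem 3.2) removes the braiding: the periodic criterion itself forces this inclusion. Moreover, the criterion need only be checked in $\mathscr C$, after which it holds in every exact module category (Corollary 3.3).

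Our second result (Theorem 5.4) verifies the criterion for all braided categories with the *Chevalley property*, meaning that tensor products of simple objects are semisimple. There is no restriction on the characteristic, and no fiber functor or integrality is assumed. Under the finiteness assumption, this covers all pointed braided categories, and all quasitriangular Hopf algebras whose radical is a Hopf ideal. In particular it contains the application to skew group algebras in [BPW2, Section 4]. We do not settle the question for arbitrary braided categories.

The proof of Theorem 5.4 extracts a central series from the braiding. Each step of the series acts on thick ideals by translations, and this action shows that thick ideals of periodic objects split off as direct summands. A connectedness argument then finishes the proof.

Several ingredients have antecedents. The translations are modelled on the coaction of a central subgroup on group cohomology [BH]. Cones on central elements are used to compare thick subcategories in [Ta, NP]. The connectedness argument is in the spirit of Carlson's theorem [Ca]; compare Sanders [Sa].

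## 2. Preliminaries

Our conventions are those of [EGNO] and [BPW2].

**Notation.** Let $k$ be a field, $\mathscr C$ a finite tensor $k$-category, and $\mathscr M$ an exact left $\mathscr C$-module category with finitely many simple objects.

Write $\mathrm H^\bullet(\mathscr C)$ for $\operatorname{Ext}^*_{\mathscr C}(\mathbf 1,\mathbf 1)$ in characteristic two, and for its even part otherwise. Condition **Fg** says that this algebra is finitely generated, and that all $\operatorname{Ext}^*_{\mathscr C}(X,X)$ are finitely generated modules over it.

The variety $V(M,N)$ is the support of $\operatorname{Ext}^*_{\mathscr M}(M,N)$ in the maximal ideal spectrum of $\mathrm H^\bullet(\mathscr C)$, with the origin adjoined, and $V(M)=V(M,M)$. A variety is *trivial* if it consists of the origin. A *line* is the zero set of a graded prime ideal of dimension one. Every nontrivial conical variety is a union of lines. An object is *periodic* if it is isomorphic to one of its higher syzygies.

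The following facts are in [BPW2, Sections 2 and 3]. Here $L_\zeta$ is the kernel of a map $\Omega^n\mathbf 1\to\mathbf 1$ representing a nonzero class $\zeta$, and $Z(\zeta)$ is the zero set of $\zeta$.

**Theorem 2.1.** *Suppose that $\mathscr C$ satisfies **Fg**.*

1. *$V(M,N)\subseteq V(M)\cap V(N)$ and $V(X*M)\subseteq V(X)$. If $\mathscr C$ is braided, then also $V(X*M)\subseteq V(M)$.*
2. *$V(M)$ is trivial if and only if $M$ is projective. The variety $V(M,N)$ is trivial if and only if $\operatorname{Ext}^n(M,N)=0$ for all $n\ge1$.*
3. *$V(L_\zeta*M)=Z(\zeta)\cap V(M)$.*
4. *The variety of a nonzero indecomposable periodic object is a line. An object whose variety is a line $\ell$ is the direct sum of a projective object and indecomposable periodic objects with variety $\ell$.*

For a line $\ell$, choose nonzero homogeneous generators $\zeta_1,\dots,\zeta_r$ of its prime ideal, and put $K_\ell=L_{\zeta_1}\otimes\cdots\otimes L_{\zeta_r}$. We often work in stable categories, where the projective objects are zero.

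**Lemma 2.2.** *Suppose that **Fg** holds. Then $K_\ell*M$ lies in the thick subcategory generated by $M$, and has variety $\ell\cap V(M)$. If $\ell\subseteq V(M,N)$, then $\ell\subseteq V(K_\ell*M,N)$.*

*Proof.* Use the triangles $L_\zeta*M\to\Omega^nM\to M$ and Theorem 2.1(3). For the last claim, let $E=\operatorname{Ext}^*(M,N)$. In large degrees, $\operatorname{Ext}^*(L_\zeta*M,N)$ contains a shift of $E/\zeta E$, whose variety is $Z(\zeta)\cap V(M,N)$. ∎

Let $\langle X\rangle$ be the two-sided thick ideal generated by $X$ in the stable category of $\mathscr C$. Write $X\preceq Y$ if $X\in\langle Y\rangle$, and $X\sim Y$ if $\langle X\rangle=\langle Y\rangle$.

**Lemma 2.3.** *Suppose that $S\otimes-\cong-\otimes S$ for every simple object $S$. Then $\langle X\rangle$ is the thick subcategory generated by the objects $S\otimes X$. It is closed under duals, and*
$$\langle X\otimes Y\rangle=\langle X\rangle\cap\langle Y\rangle .$$
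*If $X\otimes Y=0$, there are no nonzero morphisms between $\langle X\rangle$ and $\langle Y\rangle$ in either direction.*

*Proof.* The first claim follows from composition series, and gives $\langle X\rangle\otimes\langle Y\rangle\subseteq\langle X\otimes Y\rangle$. The next two follow because $W^*$ is a summand of $W^*\otimes W\otimes W^*$, and $W$ is a summand of $W\otimes W^*\otimes W$. For the last, use $\operatorname{Hom}(W,W')=\operatorname{Hom}(\mathbf 1,W'\otimes W^*)$. ∎

In this situation the ideals $\langle X\rangle$ form a distributive lattice, with join given by $\oplus$ and meet by $\otimes$.

**Definition.** A thick ideal $\mathscr T$ *splits* if for all $X,Y\in\mathscr T$ there is a decomposition $Y\cong Y'\oplus Y''$ with $Y'\preceq X$ and $X\otimes Y''=0$.

## 3. The module product property

In this section $\mathscr C$ satisfies **Fg**. For $X\in\mathscr C$, let $X^\vee$ be the dual for which $X^\vee*-$ is right adjoint to $X*-$. This dual will take over the role of the braiding.

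**Lemma 3.1.** *The object $X*M$ is nonprojective if and only if $V(M,X^\vee*S)$ is nontrivial for some simple $S\in\mathscr M$. In that case $V(M)\cap V(X^\vee)$ is nontrivial.*

*Proof.* We have $\operatorname{Ext}^*(X*M,S)\cong\operatorname{Ext}^*(M,X^\vee*S)$. Now apply Theorem 2.1(1) and (2). ∎

**Theorem 3.2.** *Let $\mathscr C$ be any finite tensor category satisfying **Fg**, and $\mathscr M$ an exact module category with finitely many simple objects. The following are equivalent:*

1. *$V(X*M)=V(X)\cap V(M)$ for all $X\in\mathscr C$ and $M\in\mathscr M$;*
2. *the same equality holds for all indecomposable periodic $X$ and $M$;*
3. *if $X$ and $M$ are nonzero indecomposable periodic objects with $V(X)=V(M)$, then $X*M$ is not projective.*

*Proof.* Clearly (1) implies (2), and (2) implies (3). Assume (3). We claim that for objects whose varieties are lines,
$$X*M\text{ is nonprojective}\iff V(X)=V(M).\tag{$*$}$$

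The implication from right to left follows from Theorem 2.1(4). For the converse we may take $X$ indecomposable and periodic. Then so is $X^\vee$, and hence $V(X^\vee)$ is a line. If $N=X*M$ is nonprojective, Lemma 3.1 gives $V(M)=V(X^\vee)$. Also $V(N)=V(X)$ by Theorem 2.1(1), so $X*N$ is nonprojective by the implication already proved. A second application of Lemma 3.1 gives $V(N)=V(X^\vee)$. Thus $V(X)=V(M)$, proving $(*)$.

Now let $X$ and $M$ be arbitrary, and let $\ell$ be a line in $V(X)\cap V(M)$. By $(*)$, the object $(K_\ell\otimes X)*(K_\ell*M)$ is nonprojective. By Lemma 2.2 it lies in the thick subcategory generated by $K_\ell*(X*M)$. The latter is therefore nonprojective, and so $\ell\subseteq V(X*M)$.

Conversely, let $\ell$ be a line in $V(X*M)$. Then $\ell\subseteq V(X)$, so $Y=K_\ell\otimes X$ has variety $\ell$, and $Y*M$ is nonprojective. By Lemma 3.1, some $V(M,Y^\vee*S)$ contains a line $\ell'$. In particular $\ell'\subseteq V(M)$. By Lemmas 2.2 and 3.1, the object $Y*(K_{\ell'}*M)$ is nonprojective. Hence $(*)$ gives $\ell=\ell'\subseteq V(M)$. ∎

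**Corollary 3.3.** *If $\mathscr C$ has the tensor product property, then every such $\mathscr M$ has the module product property.*

*Proof.* Let $X$ and $M$ be as in Theorem 3.2(3), with common variety $\ell$. Choose a simple $S$ with $\operatorname{Ext}^1(S,M)\ne0$, and let $\Phi\colon\mathscr M\to\mathscr C$ be the internal Hom functor right adjoint to $-*S$. It is an exact $\mathscr C$-module functor [EGNO, Section 7.9]. As the right adjoint of an exact functor it preserves injective objects, and these are the projective ones.

Since $\operatorname{Ext}^1(\mathbf 1,\Phi M)\cong\operatorname{Ext}^1(S,M)$, the object $\Phi M$ is nonprojective. Since $\Phi$ is a module functor, every class annihilating $M$ annihilates $\Phi M$. Thus $V(\Phi M)=\ell$. It follows that $\Phi(X*M)\cong X\otimes\Phi M$ is nonprojective, and hence so is $X*M$. ∎

We shall verify condition (3) by means of the following connectedness statement.

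**Proposition 3.4.** *Suppose that $\mathscr C$ is braided. Let $\ell$ be a line, and suppose that the objects with variety contained in $\ell$ lie in a thick ideal that splits. If $V(X)=V(Y)=\ell$, then $X\otimes Y$ is not projective.*

*Proof.* Choose homogeneous classes $\zeta_1,\dots,\zeta_r$ with common zero set $\ell$ that annihilate both $X$ and $Y$. In the bounded derived category, form
$$\iota\colon\mathbf 1\to K=\operatorname{cone}(\zeta_r)\otimes\cdots\otimes\operatorname{cone}(\zeta_1).$$
Then $\iota\otimes X$ and $\iota\otimes Y$ are split monomorphisms.

We first find a factorization $\mathbf 1\xrightarrow{\tilde\iota}\tilde K\xrightarrow{g}K$ of $\iota$, where $\tilde K$ is a tensor product of cones of powers of the $\zeta_i$, such that
$$g_*\operatorname{Ext}^*(\mathbf 1,\tilde K)=\iota_*\operatorname{Ext}^*(\mathbf 1,\mathbf 1).$$
Let $W$ be a bounded complex and $E=\operatorname{Ext}^*(\mathbf 1,W)$. The cokernel of $E\to\operatorname{Ext}^*(\mathbf 1,\operatorname{cone}(\zeta^m)\otimes W)$ is the $\zeta^m$-torsion of $E$. The canonical map $\operatorname{cone}(\zeta^m)\to\operatorname{cone}(\zeta)$ induces multiplication by $\zeta^{m-1}$ on these cokernels. Since $E$ is Noetherian, this is zero for large $m$. Applying this to $\zeta_1,\dots,\zeta_r$ in turn, with $W$ the part of $\tilde K$ already constructed, gives the factorization.

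Now pass to the stable category, and split $K=K'\oplus K''$ and $\tilde K=\tilde K'\oplus\tilde K''$ with respect to $X$. By Lemma 2.3, the map $g$ is diagonal. Write $\iota=(\iota',\iota'')$, and similarly for $\tilde\iota$.

Choose a homogeneous class $\eta$ of positive degree that does not vanish on $\ell$. For large $j$, the stable map $(\tilde\iota',0)\eta^j$ comes from $\operatorname{Ext}^*(\mathbf 1,\tilde K)$. Hence $(\iota',0)\eta^j=\iota a$ for some $a\in\mathrm H^\bullet(\mathscr C)$, that is,
$$\iota'(a-\eta^j)=0,\qquad \iota''a=0.$$
One of $a$ and $a-\eta^j$ does not vanish on $\ell$, and so acts invertibly on $K'$ and $K''$ by Theorem 2.1(3). Therefore $\iota'=0$ or $\iota''=0$.

In the first case $\iota\otimes X=0$, because $K''\otimes X=0$. This is impossible since $X\ne0$, so $\iota''=0$. As $\iota\otimes Y\ne0$, we get $K'\otimes Y\neq0$. Since $K'\preceq X$, it follows that $X\otimes Y\ne0$. ∎

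## 4. Local categories and central series

From now on $k$ is algebraically closed. No finiteness condition on cohomology is used in this section.

Let $\mathscr V$ be the category of super vector spaces in characteristic zero, and the Verlinde category $\mathrm{Ver}_p$ in characteristic $p>0$. Let $\Pi\in\mathscr V$ be the odd line, with the convention that $\Pi=\mathbf 1$ when $p=2$. Put $\Sigma=\Pi\otimes(-)[1]$.

Call an algebra $B$ in $\mathscr V$ *monogenic* if it is $k[z]/(z^q)$ with $q>1$ a power of $p$, or the symmetric algebra $S(L)$ of a simple object $L\not\cong\mathbf 1$. Such an algebra has finite length. It is a graded, commutative and cocommutative Hopf algebra, with the generator primitive of degree one. An example is $\Lambda=\mathbf 1\oplus\Pi$.

We use the following structure theorem:

> Every finite commutative Hopf algebra in $\mathscr V$ is isomorphic, as an algebra, to the tensor product of an ordinary commutative Hopf algebra and algebras $S(L)$ with $L\not\cong\mathbf 1$ simple.

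This is due to Venkatesh [Ve] for $p\ge5$, and to Masuoka [Mas] for super vector spaces. Together with the classical case [Wa, 14.4], it shows that a finite commutative Hopf algebra in $\mathscr V$ with nilpotent augmentation ideal is, as an algebra, a tensor product of monogenic algebras.

**Lemma 4.1.** *For monogenic $B$ there is a class $t\colon\mathbf 1\to\Sigma^n\mathbf 1$ in the derived category of $B$-modules, with $n\geq1$, whose cone is perfect. Its pullback along the multiplication $B\otimes B\to B$ is $t_1+t_2$, the sum of its two inflations.*

*Proof.* We have $\Omega^n\mathbf 1\cong\Pi^{\otimes n}$, concentrated in internal degree $N$, where $(n,N)$ is as follows:

- $(1,1)$ for $B=\Lambda$;
- $(2,q)$ for $B=k[z]/(z^q)$ with $q>2$;
- $(m+1,p)$ for $B=S(L_m)$, where $L_m$ is the simple object of dimension $m$ and $2\le m\le p-2$.

In the last case, $S^jL_m=0$ for $j>p-m$ and $\bigwedge^iL_m=0$ for $i>m$. The Koszul complex is exact in internal degrees $1,\dots,p-1$. Its only term of degree $p$ is $S^{p-m}L_m\otimes\bigwedge^mL_m\cong\Pi^{\otimes(m+1)}$; see [EOV, Et].

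This isomorphism defines $t$. For $i<n$, the $i$th term of the minimal resolution is generated in degree $i$, and $n<N$ whenever $n>1$. By the Künneth formula, the classes over $B\otimes B$ of bidegree $(n,N)$ are therefore spanned by $t_1$ and $t_2$. Restriction to the two factors determines the coefficients. ∎

We write $u\colon\mathbf 1\to\Sigma\mathbf 1$ for this class when $B=\Lambda$. Its cone is $\Lambda[1]$.

**Definition.** A finite tensor category $\mathscr D$ is *local* if it contains $\mathscr V$ as a tensor subcategory, all its simple objects lie in $\mathscr V$, and the inclusion is equipped with a lift to a braided functor into the Drinfeld center of $\mathscr D$.

**Remark 4.2.** Let $\mathscr D$ be local.

(1) Lemma 2.3 applies to $\mathscr D$. Hence exact $\mathscr V$-linear functors between stable categories of local categories preserve $\preceq$.

(2) The internal Hom from the projective cover of $\mathbf 1$ is an exact faithful $\mathscr V$-linear functor $\omega\colon\mathscr D\to\mathscr V$. It identifies $\mathscr D$ with the modules over an algebra $H$ in $\mathscr V$ that has a nilpotent ideal with quotient $\mathbf 1$. The bifunctor $\omega(X\otimes Y)$ is given by a projective $H\otimes H$-module, which is free of rank one by evaluation at $(\mathbf 1,\mathbf 1)$. So there is a natural $\mathscr V$-bilinear isomorphism $\omega(X\otimes Y)\cong\omega X\otimes\omega Y$.

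(3) Let $B$ be a tensor product of monogenic Hopf algebras. The category $\mathscr D[B]$ of $B$-modules in $\mathscr D$ is again local, and the objects of $\mathscr V[B]$ are central in it. Call $W\in\mathscr D[B]$ *$B$-free* if $\omega W$ is a free $B$-module.

The functor of invariants $W\mapsto W^B$ preserves injectives, and is exact on $B$-free objects. Consequently $W$ is projective if and only if it is $B$-free and $W^B$ is projective. If $W$ is $B$-free, the powers of the augmentation ideal filter it with factors of the form $V\otimes W^B$, where $V\in\mathscr V$.

Let $\mathscr T(\mathscr D)$ be the thick ideal in the stable category of $\mathscr D[\Lambda]$ consisting of the objects that are projective in $\mathscr D$. These are exactly the objects $X$ for which $\Lambda\otimes X$ is projective, that is, those on which $u$ acts invertibly. This definition also makes sense when $\mathscr D$ is not local but merely contains $\mathscr V$ centrally.

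Our aim is to show that $\mathscr T(\mathscr D)$ splits. We begin with the effect of adjoining a monogenic algebra $B$. For $c\in k$, let $Q_c\in\mathscr V[\Lambda\otimes B]$ represent the cone of $t-cu^n$ in the stable category. Its restriction to $B$ is projective. Let $\mathscr T_c\subseteq\mathscr T(\mathscr D[B])$ consist of the objects on which $t-cu^n$ acts nilpotently.

**Proposition 4.3.** *Let $\mathscr D$ be local and $B$ monogenic.*

1. *If $W\in\mathscr T(\mathscr D[B])$, then $Q_c\otimes W=0$ for all but finitely many $c$, and $W\sim\bigoplus_cQ_c\otimes W$.*
2. *The functors $\alpha_c(X)=Q_c\otimes X$, with $B$ acting trivially on $X$, and $\beta(W)=W^B$ induce mutually inverse isomorphisms between the lattices of ideals $\langle X\rangle$ in $\mathscr T(\mathscr D)$ and in $\mathscr T_c$.*

*Proof.* (1) The endomorphism $u^{-n}t$ of $W$ lies in a finite dimensional algebra, so $W$ is the sum of its generalized eigenspaces. The object $Q_c\otimes W$ is a shift of the cone of $u^{-n}t-c$. The cone of a nilpotent endomorphism generates the same thick subcategory as the object itself, and (1) follows.

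(2) Both functors are well defined, exact and $\mathscr V$-linear by Remark 4.2(3).

We have $\beta\alpha_c(X)=Q_c^B\otimes X$. Suppose that $Q_c^B$ were projective over $\Lambda$. By the filtration in Remark 4.2(3), the class $u$ would act nilpotently on $Q_c$. It also acts invertibly, so $Q_c$ would be projective. This is impossible, because $\mathbf 1$ is not periodic over $\Lambda\otimes B$.

Every $\Lambda$-module in $\mathscr V$ is a direct sum of a free module and simple objects. So $Q_c^B$ has a simple summand, and $\beta\alpha_c(X)\sim X$.

Now let $W\in\mathscr T_c$. The same filtration gives
$$W\sim Q_c\otimes W\preceq Q_c\otimes W^B=\alpha_c\beta(W).$$

For the reverse relation, take two copies $B_1,B_2$ of $B$. Let $\tilde W$ be the pullback of $W$ along the multiplication $B_1\otimes B_2\to B$. Put $U=Q_c\otimes\tilde W$, where $B_1$ acts on $Q_c$ as $B$ does and $B_2$ acts trivially on $Q_c$. Then $U\in\mathscr T(\mathscr D[B_1][B_2])$, and $U^{B_2}=Q_c\otimes W^B$.

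The class $t_1-cu^n$ acts nilpotently on $Q_c$. By Lemma 4.1, the class $t_1+t_2-cu^n$ acts nilpotently on $\tilde W$. Hence $t_2$ acts nilpotently on $U$. Its cone is a bounded complex of free $B_2$-modules, so $U\preceq B_2\otimes U$.

Finally, take $B_2$-invariants. Up to an invertible object of $\mathscr V$, the object $(B_2\otimes U)^{B_2}$ is $U$ with its $B_2$-action forgotten, which is $Q_c\otimes W$. Thus $Q_c\otimes W^B\preceq Q_c\otimes W\preceq W$. ∎

By iteration, the proposition holds for $B=B_1\otimes\cdots\otimes B_r$ with monogenic factors. In that case $c\in k^r$ and $Q_c=Q_{c_1}\otimes\cdots\otimes Q_{c_r}$.

**Definition.** A commutative Hopf ind-algebra $Z$ in $\mathscr V$ *acts naturally* on a local category $\mathscr D$ if every object carries a $Z$-module structure, natural in the object, such that the action is trivial on $\mathscr V$ and is given by the coproduct on tensor products. The objects with trivial action form a local tensor subcategory $\mathscr D^Z$.

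A *central series* is a chain $\mathscr D=\mathscr D_0\supseteq\cdots\supseteq\mathscr D_m=\mathscr V$ in which $\mathscr D_{i+1}=\mathscr D_i^{Z_i}$ for a natural action of some $Z_i$ on $\mathscr D_i$.

A natural action gives an algebra map $Z\to H$. Its kernel is a bi-ideal, and its image has nilpotent augmentation ideal, so the image is a Hopf algebra. We may therefore assume that $Z\to H$ is injective.

In that case $\omega\colon\mathscr D\to\mathscr V[Z]$ is a surjective quasi-tensor functor, by Remark 4.2(2). Such functors preserve projectives [EGNO, Theorem 6.1.16]. Hence **every projective object of $\mathscr D$ is $Z$-free**.

For $X\in\mathscr T(\mathscr D)$, the invariants $X^Z$ lie in $\mathscr T(\mathscr D^Z)$, since taking invariants preserves injectives. By freeness, $X$ is filtered by objects $V\otimes X^Z$ with $V\in\mathscr V$. So $X\preceq X^Z$ in the stable category of $\mathscr D[\Lambda]$. The next result is a converse to this, up to translations.

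**Proposition 4.4.** *There is a family of automorphisms $\theta_c$ of the lattice of ideals $\langle X\rangle$ in $\mathscr T(\mathscr D)$ with the following property. For $X,Y\in\mathscr T(\mathscr D)$, we have $Y\otimes\theta_cX=0$ for all but finitely many $c$, and*
$$Y\otimes X^Z\sim\bigoplus_cY\otimes\theta_cX .$$

*Proof.* Identify the algebra $Z$ with a tensor product $B$ of monogenic algebras. Give $B$ the coproduct in which the generators are primitive; this need not be the coproduct of $Z$.

An object of $\mathscr D[\Lambda][B]$ has two commuting actions of $B$, the given one and the natural one. Restricting along the coproduct of $B$ adds the natural action to the given one. This defines an automorphism $\sigma$ of the category, whose inverse is defined using the antipode.

The natural action is trivial on $\mathscr V$, so $\sigma$ commutes with tensoring by objects of $\mathscr V[\Lambda\otimes B]$. It therefore preserves $\mathscr T(\mathscr D[B])$ and each $\mathscr T_c$. By Proposition 4.3(2),
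$$\theta_c=\beta\sigma\alpha_c$$
induces a lattice automorphism. If $X^\sharp$ denotes $X$ with its natural $B$-action, then $\theta_cX=(Q_c\otimes X^\sharp)^B$.

Let $U=Y\otimes X^\sharp$, with $B$ acting trivially on $Y$. This object is $B$-free, and $U^B=Y\otimes X^Z$ is projective in $\mathscr D$. Thus $U\in\mathscr T(\mathscr D[B])$ by Remark 4.2(3). Since $(Q_c\otimes U)^B\cong Y\otimes\theta_cX$, the result follows by applying $\beta$ to Proposition 4.3(1). ∎

**Theorem 4.5.** *If a local category $\mathscr D$ has a central series, then $\mathscr T(\mathscr D)$ splits.*

*Proof.* By a *prime* we mean a nonzero map $s$ from the lattice of ideals $\langle X\rangle$ in $\mathscr T(\mathscr D)$ to $\{0,1\}$ that preserves zero, joins and meets. Order the primes pointwise. We show, by induction on the length of the series, that every prime is maximal.

For $\mathscr D=\mathscr V$, every nonzero object has a simple summand and generates the whole category. So there is just one prime.

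For the induction step, suppose that the claim holds for $\mathscr D^Z$. Let $s$ be a prime for $\mathscr D$, choose a maximal prime $s'\ge s$, and fix $Y$ with $s(Y)=1$.

Tensoring with $Y$ gives an exact functor $\mathscr T(\mathscr D^Z)\to\mathscr T(\mathscr D)$. Indeed, a projective object of $\mathscr D^Z[\Lambda]$ is a summand of some $\Lambda\otimes P$, and $\Lambda\otimes Y$ is projective. Put
$$\bar s(W)=s(Y\otimes W),\qquad\bar s'(W)=s'(Y\otimes W).$$
These maps preserve joins and meets by Lemma 2.3, and they are nonzero because $Y\preceq Y^Z$. Thus they are primes with $\bar s\le\bar s'$. By induction, $\bar s=\bar s'$.

Let $F$ be the finite set of those $c$ for which $Y\otimes\theta_cY\ne0$. Suppose that $X\preceq Y$ and $s'(X)=1$. Since $X\preceq X^Z$, we have $\bar s'(X^Z)=1$, and hence $s(Y\otimes X^Z)=1$. By Proposition 4.4, we get $s(Y\otimes\theta_cX)=1$ for some $c$. This $c$ lies in $F$, since $X\preceq Y$.

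A single $c\in F$ works for all such $X$. Otherwise, choose a counterexample $X_c$ for each $c\in F$; their tensor product would then be a counterexample for every $c$ at once. Replacing an arbitrary $X$ with $s'(X)=1$ by $X\otimes Y$, we conclude that $s'\le s\circ\theta_c$. By maximality $s'=s\circ\theta_c$. Since $\theta_c$ is an automorphism, $s$ is maximal too. This completes the induction.

Now let $X,Y\in\mathscr T(\mathscr D)$. The ideals below $\langle X\oplus Y\rangle$ form a bounded distributive lattice with no proper inclusions among its prime filters. By Nachbin's theorem [Na], such a lattice is Boolean. So there is an object $X'$ with $X\otimes X'=0$ and $Y\preceq X\oplus X'$. By Lemma 2.3, the ideal $\langle X\oplus X'\rangle$ is the direct sum of $\langle X\rangle$ and $\langle X'\rangle$. This gives the required decomposition of $Y$. ∎

## 5. Braided tensor categories with the Chevalley property

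We now produce central series from braidings. The *monodromy* of two objects of a braided category is the composite of their two braidings. An object is *transparent* if its monodromy with every object is the identity.

**Proposition 5.1.** *Let $\mathscr D$ be a braided local category in which $\mathscr V$ is transparent and the central structure on $\mathscr V$ is the braiding. Then $\mathscr D$ has a central series.*

*Proof.* A descending chain of tensor subcategories is finite. So it is enough to find a nontrivial natural action whenever $\mathscr D\ne\mathscr V$.

By a *derivation* we mean a natural map $z_X\colon V\otimes X\to X$, for some $V\in\mathscr V$, which vanishes on $\mathscr V$ and satisfies the Leibniz rule on tensor products. Naturality with respect to the morphism $z_X$ shows that $z_X\circ(V\otimes z_X)$ is symmetric in the two copies of $V$. Thus a derivation extends to a natural action of $S(V)$.

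*Suppose that $\mathscr D$ is not symmetric.* Choose a nontransparent object $Y$ of minimal length. It is not simple, so there are a simple quotient $q\colon Y\to T$ and a simple subobject $i\colon S\to Y$ with $qi=0$. Both $\ker q$ and $Y/S$ are transparent. The monodromy on $X\otimes Y$ therefore has the form
$$1+(X\otimes i)\,z_X\,(X\otimes q)$$
for a nonzero natural map $z_X\colon X\otimes T\to X\otimes S$.

Writing $b$ for the braiding and $\mu$ for the monodromy, the hexagon axioms give
$$\mu_{X\otimes X',Y}=(X\otimes b_{Y,X'})(\mu_{X,Y}\otimes X')(X\otimes b_{X',Y}).$$
Substituting the expression above yields the Leibniz rule for $z$. By duality we obtain a nonzero derivation with $V=S^*\otimes T$.

*Suppose that $\mathscr D$ is symmetric and admits a symmetric tensor functor to $\mathscr V$.* Such a functor always exists in characteristic zero [De]. It also exists in odd characteristic, because $\mathscr D$ has the Chevalley property [EO2]. Its restriction to $\mathscr V$ is isomorphic to the identity [EOV]. So $\mathscr D$ is the category of comodules over a finite commutative Hopf algebra $\mathcal O\neq\mathbf 1$ in $\mathscr V$. Let $I$ be its augmentation ideal.

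If $I\ne I^2$, then $I/I^2$, with the adjoint coaction, has a simple quotient $V\in\mathscr V$. The composite $X\to X\otimes\mathcal O\to X\otimes V$ gives a nonzero derivation.

If $I=I^2$, the structure theorem of Section 4 shows that $\mathcal O$ is the function algebra of an ordinary finite group. This group is a nontrivial $p$-group, since $\mathscr D$ is local. The group algebra of its center acts naturally and nontrivially.

*In the remaining case $p=2$.* By [EG, Theorem 2.1], $\mathscr D$ is the module category of a local Hopf algebra $H$ with $R$-matrix $1\otimes1+d\otimes d$, where $d\ne0$ is primitive and $d^2=0$. Majid's transmuted coproduct
$$\underline\Delta(h)=\sum h_1\otimes h_2+h_1d\otimes[d,h_2]$$
is linear for the adjoint action [Maj, Theorem 7.4.2]. Its primitive elements therefore form a submodule of $H$, and this submodule contains $d$.

As $H$ is local, the submodule contains a nonzero invariant element $x$, which is then central. The invertible operator $a\otimes b\mapsto a\otimes b+ad\otimes[d,b]$ takes $\Delta(x)$ to $\underline\Delta(x)$, and fixes $x\otimes1+1\otimes x$. So $x$ is also primitive for $\Delta$, and it defines a nonzero derivation. ∎

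Next we pass from local categories to those whose simple objects lie in a symmetric fusion category. These simple objects need not be transparent.

**Proposition 5.2.** *Let $\mathscr C$ be braided, and suppose that its simple objects lie in a symmetric fusion subcategory $\mathscr E$. Then $\mathscr T(\mathscr C\boxtimes\mathscr V)$ splits.*

*Proof.* There is a symmetric tensor functor $\varphi\colon\mathscr E\to\mathscr V$, by [De] in characteristic zero and [Os] otherwise. Extend it to $\mathscr E\boxtimes\mathscr V\to\mathscr V$, and let $A$ be the image of $\mathbf 1$ under the right adjoint. Then $A$ is a commutative algebra containing $\mathbf 1$ as a direct summand. The $A$-modules in $\mathscr E\boxtimes\mathscr V$ are the free modules $A\otimes V$ with $V\in\mathscr V$.

Let $\mathscr D$ be the category of $A$-modules in $\mathscr C\boxtimes\mathscr V$. The socle filtration of such a module consists of submodules, and its factors are free of the above form. Hence $\otimes_A$ is biexact. Every module is the cokernel of a map between free modules, and so has duals. Thus $\mathscr D$ is a local finite tensor category.

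Let $T\in\mathscr E$. Since $T$ has trivial monodromy with $A$, both the braiding and its reverse induce half-braidings on $A\otimes T\cong\varphi(T)$ in $\mathscr D$. One of them is compatible with all morphisms between modules of this form, and so agrees with the half-braiding of $\mathscr V$. Their ratio is the monodromy, regarded as an automorphism of $\varphi(T)\otimes X$ for $X\in\mathscr D$.

This automorphism is natural and multiplicative in both $T$ and $X$, and is trivial for $X\in\mathscr V$. In other words, it defines a natural action of the commutative Hopf algebra
$$Z=\int^{T\in\mathscr E}\varphi(T)^*\otimes\varphi(T).$$
The objects of $\mathscr D^Z$ have trivial monodromy with $\mathscr E$, and hence with $A$. So the braiding descends to $\mathscr D^Z$, with $\mathscr V$ transparent. By Proposition 5.1, $\mathscr D^Z$ has a central series, and therefore so does $\mathscr D$. By Theorem 4.5, $\mathscr T(\mathscr D)$ splits.

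The free module functor and the forgetful functor are exact, preserve projectives, and extend to $\Lambda$-modules. Given $X,Y\in\mathscr T(\mathscr C\boxtimes\mathscr V)$, split $A\otimes Y$ with respect to $A\otimes X$ in $\mathscr T(\mathscr D)$, and then forget the action of $A$. We obtain
$$A\otimes Y\cong W'\oplus W'',\qquad W'\preceq X,\qquad X\otimes W''=0.$$
Since $Y$ is a summand of $A\otimes Y$, the Krull–Schmidt theorem gives the required decomposition of $Y$. ∎

The final reduction discards the blocks that play no role in cohomology.

**Lemma 5.3.** *Let $\mathscr C$ be braided and satisfy **Fg**, and let $\mathscr C_1$ be a tensor subcategory containing the projective cover $P$ of $\mathbf 1$. Then $\mathscr C_1$ satisfies **Fg**. If it has the tensor product property, so does $\mathscr C$.*

*Proof.* For simple $T\in\mathscr C_1$, the projective cover and injective hull of $T$ are summands of $P\otimes T$ and $P^*\otimes T$. Hence $\mathscr C_1$ is a sum of blocks, and has the same cohomology ring as $\mathscr C$.

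Let $X^\flat$ be the component of $X\otimes X^*$ in $\mathscr C_1$. Then
$$V(X)=V(\mathbf 1,X\otimes X^*)=V(\mathbf 1,X^\flat)\subseteq V(X^\flat)\subseteq V(X).$$
If $X\otimes Y$ is projective, so is $X^\flat\otimes Y^\flat$, and therefore $V(X)\cap V(Y)$ is trivial. Now apply Theorem 3.2. ∎

**Theorem 5.4.** *Let $\mathscr C$ be a braided finite tensor category over an algebraically closed field, satisfying **Fg**. Suppose that $\mathscr C$ has the Chevalley property or, more generally, that the composition factors of the projective cover of $\mathbf 1$ generate a semisimple tensor subcategory. Then*
$$V_{\mathscr M}(X*M)=V_{\mathscr C}(X)\cap V_{\mathscr M}(M)$$
*for every exact module category $\mathscr M$ with finitely many simple objects, and all $X\in\mathscr C$ and $M\in\mathscr M$.*

*Proof.* By Corollary 3.3 we may take $\mathscr M=\mathscr C$. Apply Lemma 5.3 to the objects whose composition factors lie in the given semisimple subcategory. This allows us to assume that $\mathscr C$ has the Chevalley property. Let $\mathscr E$ be the symmetric fusion category of those semisimple objects that have trivial monodromy with all semisimple objects.

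Suppose that $S$ is simple and $0\neq e\in\operatorname{Ext}^1(\mathbf 1,S)$. For a simple object $T$, let $f$ be the monodromy on $T\otimes S$ minus the identity. Naturality gives $f\circ(T\otimes e)=0$. By adjunction $g\circ e=0$, where $g\colon S\to T^\vee\otimes T\otimes S$ corresponds to $f$. The target of $g$ is semisimple, so $g$ is either zero or a split monomorphism. Hence $g=0$, and $S\in\mathscr E$.

If $T$ and $T'$ are simple and $\operatorname{Ext}^1(T,T')\ne0$, then $T'\otimes T^*$ has a summand $S$ as above. So $T\in\mathscr E$ implies $T'\in\mathscr E$. Thus all composition factors of the projective cover of $\mathbf 1$ lie in $\mathscr E$. By Lemma 5.3 again, we may assume that every simple object of $\mathscr C$ lies in $\mathscr E$.

Consider the braided category
$$\mathscr C^+=(\mathscr C\boxtimes\mathscr V)[\Lambda]=\mathscr C\boxtimes\mathscr V[\Lambda].$$
By the Künneth formula it satisfies **Fg**, with cohomology ring $\mathrm H^\bullet(\mathscr C)[w]$, where $w=u$ in characteristic two and $w=u^2$ otherwise. Moreover $V_{\mathscr C^+}(X)=V_{\mathscr C}(X)\times k$ for $X\in\mathscr C$.

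Let $X,Y\in\mathscr C$ have the same line as their variety. Choose a point $v$ of this line other than the origin, and let $\ell$ be the line through $(v,1)$ in the variety of $\mathscr C^+$. The class $w$ does not vanish on $\ell$. So $u$ acts invertibly on all objects with variety contained in $\ell$, and these objects lie in $\mathscr T(\mathscr C\boxtimes\mathscr V)$. This ideal splits by Proposition 5.2.

Both $K_\ell\otimes X$ and $K_\ell\otimes Y$ have variety $\ell$, so their tensor product is nonprojective by Proposition 3.4. It follows that $\ell\subseteq V_{\mathscr C}(X\otimes Y)\times k$. Hence $v\in V_{\mathscr C}(X\otimes Y)$, and $X\otimes Y$ is not projective. Theorem 3.2 completes the proof. ∎
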